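\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\oR}{\overline{\mathbb R}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[Bifurcation for the Hardy--Sobolev equation]{A short proof of nonradial bifurcation for the Hardy--Sobolev equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dancer, Gladiali and Grossi on branches of nonradial solutions of the critical equation with a Hardy potential in $\R^N$. The quotient of the unknown by the radial solution satisfies an integral equation with an explicit kernel. One bound on this kernel and one identity for the powers of $1/\cosh$ verify the hypotheses of the Crandall--Rabinowitz theorem. No degree theory, Morse index, maximum principle or elliptic regularity is needed.
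\end{abstract}
\maketitle

\section{Introduction, main result and idea of the proof}

Our subject is the critical problem
\begin{equation}\label{P}
\begin{cases}
-\Delta u-\dfrac{\lambda}{|x|^2}u=C(\lambda)u^p&\text{in }\R^N,\\[2pt]
u\ge0,\quad u\in D^{1,2}(\R^N),
\end{cases}
\end{equation}
understood in the weak sense. Here $N\ge3$, $\lambda<(N-2)^2/4$, and
\[
m=\frac{N-2}2,\quad p=\frac{N+2}{N-2}=\frac{m+2}{m},\quad
\nu_\lambda=\sqrt{1-\frac{\lambda}{m^2}},\quad C(\lambda)=4m(m+1)\nu_\lambda^2 .
\]
Terracini \cite{T} showed that the positive radial solutions are the dilations of
\[
u_\lambda(x)=\frac{|x|^{m(\nu_\lambda-1)}}{(1+|x|^{2\nu_\lambda})^m},
\]
and that nonradial solutions exist when $\lambda$ is sufficiently negative. Musso and Wei \cite{MW} constructed infinitely many solutions for every $\lambda<0$. Dancer, Gladiali and Grossi \cite{DGG} then proved that nonradial solutions bifurcate from $u_\lambda$ at the negative values among
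\[
\lambda_j=m^2\Big(1-\frac{\mu_j}{N-1}\Big),\qquad \mu_j=j(N-2+j),
\]
that is, for $j\ge2$. To state their result, fix $\gamma\in(\frac{N-2}2,N-2)$ and let $X$ be the space of all $u\in D^{1,2}(\R^N)$ for which
\[
\|u\|_X=\max\big\{\|\nabla u\|_{L^2},\ \|(1+|x|)^\gamma u\|_{L^\infty}\big\}<\infty .
\]
Write $G_h=O(N-h)\times O(h)$ for $1\le h\le[N/2]$.

\begin{theorem}\label{main}
Let $j\ge2$. Let $G=O(N-1)$ if $j$ is odd, and let $G$ be any of the groups $G_h$ if $j$ is even. There is a continuous curve
\[
[-\varepsilon,\varepsilon]\ni\tau\longmapsto(\lambda(\tau),u^\tau)\in(-\infty,0)\times X,
\qquad(\lambda(0),u^0)=(\lambda_j,u_{\lambda_j}),
\]
with the following properties.
\begin{itemize}
\item[i)] $u^\tau$ is a $G$-invariant solution of \eqref{P} with $\lambda=\lambda(\tau)$, and it is nonradial for $\tau\ne0$.
\item[ii)] $\frac12u_{\lambda(\tau)}\le u^\tau\le\frac32u_{\lambda(\tau)}$, and $(1+|x|)^{N-2}u^\tau(x)\le C$ with $C$ independent of $x$ and $\tau$.
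\item[iii)] If $j$ is even, nonradial solutions on the curves of two different groups $G_h$ are different, even up to orthogonal maps and dilations.
\end{itemize}
Thus at least one $O(N-1)$-invariant continuum of nonradial solutions bifurcates from $(\lambda_j,u_{\lambda_j})$, and at least $[N/2]$ continua do when $j$ is even.
\end{theorem}

This contains the main theorem of \cite{DGG} (Theorem 1.5 of the arXiv version). The parametrization, the two-sided bound and iii) come at no extra cost.

\begin{remark}
The condition $j\ge2$ is implicit in \cite{DGG}, where the bifurcation point lies in $(-\infty,0)\times X$. Indeed $\lambda_0=m^2$ is not admissible and $\lambda_1=0$. At $\lambda_1$ the translates of $u_0$ along an axis form an $O(N-1)$-invariant branch in $\{0\}\times X$.
\end{remark}

The proof in \cite{DGG} uses the Leray--Schauder degree in $X$. It needs weighted estimates obtained by comparison, and the Morse index of $u_\lambda$, found from a singular eigenvalue problem. The dilation mode is projected out, and the resulting Lagrange multiplier is removed near the bifurcation point by a Pohozaev identity. Bonheure, Casteras and Gladiali \cite{BCG} avoid the multiplier by working with Kelvin invariant functions, following \cite{MW,GGT}, but still rely on the Morse index and on comparison and decay estimates. They also obtain a global alternative, which is not part of the theorem in \cite{DGG} and is not considered here.

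We pass to the cylinder $\R\times S^{N-1}$ and take $v=u/u_\lambda$ as the unknown. Problem \eqref{P} becomes
\begin{equation}\label{I}
v=K_\sigma(v^p),\qquad\sigma=\nu_\lambda^{-2},
\end{equation}
and the radial branch becomes $v\equiv1$. Positivity and decay are automatic for $v$ near $1$. We use functions that are continuous along the axis and take values in a Sobolev algebra on the sphere. In this space $K_\sigma$ is diagonal in spherical harmonics, and its compactness and smoothness in $\sigma$ both follow from the scalar bound \eqref{bound}. The kernel and cokernel of the linearized operator both follow from the identity \eqref{sech}.

Several ingredients are borrowed. The cylinder is classical \cite{CW}, and the rescaling of its axis is the radial change of variables of \cite{DGG}. Evenness along the axis is Kelvin invariance, which is combined with the Crandall--Rabinowitz theorem in \cite{PPP} for a problem in cones. The closest work in method is that of Le \cite{Le} on the H\'enon equation. Extending a result of Jiang and Xiong, Le constructs local branches on the cylinder as relative perturbations of the radial profile, which keeps the solution positive and makes the nonlinearity smooth. We use the same device. The conclusion of Lemma \ref{scalar} ii) is a known property of the P\"oschl--Teller operator (compare \cite{FS,DGG}), and our proof is a dual form of the usual recursion for Gegenbauer polynomials. The symmetry classes are those of \cite{DGG} and go back to \cite{SW}. What this note adds is the functional setting and the resulting short verification.

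Section \ref{s2} constructs $K_\sigma$, and Section \ref{s3} proves Theorem \ref{main}. Two elementary facts about the symmetry groups are left to the Appendix.

\section{Main properties of the operator $K_\sigma$}\label{s2}

Let $\eta(s)=1/\cosh s$. Differentiating twice gives, for $a,b>0$,
\begin{equation}\label{sech}
-(\eta^a)''+b^2\eta^a=(b^2-a^2)\eta^a+a(a+1)\eta^{a+2}.
\end{equation}
Recall that the inverse of $-\partial_s^2+b^2$ on $L^2(\R)$ is convolution with $g_b(s)=e^{-b|s|}/(2b)$.

Let $\Sigma=\R\times S^{N-1}$, with variables $(s,\theta)$. For $\nu=\nu_\lambda$ and $\sigma=\nu^{-2}$, set
\begin{equation}\label{EF}
u(x)=(2|x|)^{-m}\,w\big(\nu\log|x|,\,x/|x|\big).
\end{equation}
If $w\in C_c^\infty(\Sigma)$, polar coordinates and $m^2-\lambda=m^2\nu^2$ give
\begin{align*}
\int_{\R^N}\Big(|\nabla u|^2-\frac{\lambda u^2}{|x|^2}\Big)
&=4^{-m}\nu\int_\Sigma\big(w_s^2+\sigma|\nabla_\theta w|^2+m^2w^2\big),\\
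C(\lambda)\int_{\R^N}|u|^{p+1}&=4^{-m}\nu\,m(m+1)\int_\Sigma|w|^{p+1}.
\end{align*}
By Hardy's inequality and the density of $C_c^\infty(\R^N\setminus\{0\})$, the map \eqref{EF} is an isomorphism of $H^1(\Sigma)$ onto $D^{1,2}(\R^N)$, and the two identities extend to these spaces. Hence \eqref{EF} sends nonnegative weak solutions $w\in H^1(\Sigma)$ of
\begin{equation}\label{cyl}
-w_{ss}-\sigma\Delta_\theta w+m^2w=m(m+1)w^p
\end{equation}
to solutions of \eqref{P}. It sends $\eta^m$ to $u_\lambda$, and $\lambda=m^2(1-1/\sigma)$ is negative exactly when $0<\sigma<1$.

Let $P_k$ be the $L^2(S^{N-1})$-projection onto the spherical harmonics of degree $k$. On its range, the operator on the left of \eqref{cyl} is $-\partial_s^2+b_k^2$, where
\[
b_k=b_k(\sigma)=\sqrt{m^2+\sigma\mu_k}.
\]
The value $\lambda_j$ corresponds to $\sigma_j=(N-1)/\mu_j\in(0,1)$. Since $N-1=2m+1$,
\begin{equation}\label{res}
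b_k(\sigma_j)=m+1\quad\text{if and only if}\quad k=j.
\end{equation}
Writing $w=\eta^mv$ and inverting each $-\partial_s^2+b_k^2$ leads to \eqref{I}, with
\[
K_\sigma=\sum_{k\ge0}T_{b_k(\sigma)}P_k,\qquad
T_bf=m(m+1)\,\eta^{-m}\big(g_b*(\eta^{m+2}f)\big).
\]
Explicitly, $T_bf(s)=\int_\R\kappa_b(s,t)f(t)\,dt$, where
\begin{equation}\label{kappa}
\kappa_b(s,t)=\frac{m(m+1)}{2b}\,e^{-(b-m)|s-t|}
\Big(\frac{e^{-|s-t|}\cosh s}{\cosh t}\Big)^m\eta(t)^2 .
\end{equation}
Since $\cosh s\le e^{|s-t|}\cosh t$, we have, also for complex $b$,
\begin{equation}\label{bound}
|\kappa_b(s,t)|\le\frac{m(m+1)}{2|b|}\,\eta(t)^2\qquad\text{if }\re b\ge m .
\end{equation}

Let $A$ be the space of $G$-invariant functions in the Sobolev space $H^N(S^{N-1})$, with norm $\|(1-\Delta_\theta)^{N/2}\,\cdot\,\|_{L^2}$. The $P_k$ are mutually orthogonal projections of finite rank in $A$. Because $N>(N-1)/2$, the space $A$ embeds in $C(S^{N-1})$ and satisfies $\|fg\|_A\le C\|f\|_A\|g\|_A$ (see \cite[Chapter 4]{AF}). With $\oR=[-\infty,+\infty]$, put
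\[
E=\{v\in C(\oR;A):\ v(-s)=v(s)\},\qquad\|v\|_E=\max_s\|v(s)\|_A .
\]
Multiplication is continuous in $E$ as well.

\begin{proposition}\label{K}
For $\sigma>0$ the series defining $K_\sigma$ converges in the operator norm of $E$. The operator $K_\sigma$ is compact and depends analytically on $\sigma$.
\end{proposition}

\begin{proof}
Complexify $E$ and allow $\re\sigma>0$, using the principal square root. Then $b_0=m$, and $\re b_k\ge(m^2+\mu_k\re\sigma)^{1/2}>m$ for $k\ge1$.

Consider one term of the series, with $b=b_k$. By \eqref{kappa}, $\kappa_b(-s,-t)=\kappa_b(s,t)$ and $\kappa_b(s,t)$ has limits as $s\to\pm\infty$. By \eqref{bound} and dominated convergence, $s\mapsto\kappa_b(s,\cdot)$ is continuous from $\oR$ to $L^1(\R)$. As $P_k$ has finite rank, the Arzel\`a--Ascoli theorem shows that $T_{b_k}P_k$ is a compact operator on $E$.

This term is also holomorphic in $\sigma$. For $k=0$ it is constant. For $k\ge1$, note that $b$ enters \eqref{kappa} only through $b^{-1}e^{-(b-m)|s-t|}$. Each $b$-derivative of this factor is bounded uniformly in $s,t$ on compact subsets of $\{\re b>m\}$.

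Finally, by orthogonality, the norm of $\sum_{k=n}^{n'}\kappa_{b_k}(s,t)P_k$ on $A$ is at most $\max_{n\le k\le n'}|\kappa_{b_k}(s,t)|$. So \eqref{bound} and $\int_\R\eta^2=2$ give
\[
\Big\|\sum_{k=n}^{n'}T_{b_k}P_k\Big\|\le\frac{m(m+1)}{(m^2+\mu_n\re\sigma)^{1/2}} .
\]
The series therefore converges in norm, locally uniformly in $\sigma$, and its sum is compact and holomorphic.
\end{proof}

\section{Proof of the main result}\label{s3}

\subsection{The linearized operator}
We start with scalar functions. For $f\in C(\oR)$ and $a>0$ let
\[
M_a(f)=\int_\R\eta^{m+a}f\,ds .
\]

\begin{lemma}\label{scalar}
Let $f\in C(\oR)$ be even and let $b\ge m$.
\begin{itemize}
\item[i)] $T_m1=1$ and $pT_{m+1}\eta=\eta$.
\item[ii)] If $f=pT_bf$, then $f=0$ when $b\ne m+1$, and $f\in\R\eta$ when $b=m+1$.
\item[iii)] $M_{m+3}(f-pT_{m+1}f)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
With $a=b$, identity \eqref{sech} says that $\eta^b=b(b+1)\,g_b*\eta^{b+2}$. The cases $b=m$ and $b=m+1$ give i).

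Next, multiply $\eta^m\,pT_bf=(m+1)(m+2)\,g_b*(\eta^{m+2}f)$ by the function in \eqref{sech} and integrate. Since $g_b$ is even and $g_b*(-(\eta^a)''+b^2\eta^a)=\eta^a$, Fubini's theorem gives
\[
(b^2-a^2)M_a(pT_bf)+a(a+1)M_{a+2}(pT_bf)=(m+1)(m+2)M_{a+2}(f).
\]
The case $a=b=m+1$ is iii). If $f=pT_bf$, the identity reads
\begin{equation}\label{rec}
(b^2-a^2)M_a(f)=(m+1-a)(m+2+a)M_{a+2}(f).
\end{equation}
If $b\ne m+1$, the choice $a=b$ gives $M_{b+2}(f)=0$. If $b=m+1$, then by i) we may subtract a multiple of $\eta$ from $f$ so that $M_{b+2}(f)=0$. In both cases we now use \eqref{rec} with $a=b+2,b+4,\dots$, all larger than $m+1$, and obtain $M_{b+2n}(f)=0$ for every $n\ge1$. Thus $f$ is orthogonal to every polynomial in $\eta^2$ with respect to $\eta^{m+b+2}ds$. Being even, $f$ is a continuous function of $\eta^2\in[0,1]$, and hence a uniform limit of such polynomials. So $f=0$, which proves ii).
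\end{proof}

For $\sigma\in(0,1)$ and $z$ in a small ball around $0$ in $E$, define
\[
F(\sigma,z)=1+z-K_\sigma\big((1+z)^p\big)\in E .
\]
By the binomial series and Proposition \ref{K}, $F$ is analytic. Since $K_\sigma1=T_m1=1$, we have $F(\sigma,0)=0$. Moreover $F_z(\sigma,0)=I-pK_\sigma$. By Lemma \ref{sym} i), $P_jA$ is spanned by a single harmonic $Y$, which we normalize in $L^2(S^{N-1})$.

\begin{lemma}\label{lin}
The kernel of $L=F_z(\sigma_j,0)$ is spanned by $\phi=\eta Y$. Its range has codimension one and does not contain $F_{\sigma z}(\sigma_j,0)\phi$.
\end{lemma}

\begin{proof}
The equation $Lz=0$ means that $P_kz=pT_{b_k}P_kz$ for every $k$. By \eqref{res} and Lemma \ref{scalar} i), ii), this holds exactly when $z\in\R\phi$. As $K_{\sigma_j}$ is compact, the Fredholm alternative shows that the range has codimension one. By Lemma \ref{scalar} iii), the functional
\[
\ell(z)=M_{m+3}\Big(\int_{S^{N-1}}z(\cdot,\theta)Y(\theta)\,d\theta\Big)
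\]
vanishes on the range. On the other hand $K_\sigma\phi=(T_{b_j(\sigma)}\eta)Y$, so
\[
\ell\big(F_{\sigma z}(\sigma_j,0)\phi\big)
=-p\,b_j'(\sigma_j)\,M_{m+3}\big(\partial_bT_b\eta\,|_{b=m+1}\big)>0,
\]
because $b_j'>0$, $\eta>0$ and, by \eqref{kappa}, $\partial_b\kappa_b<0$.
\end{proof}

\subsection{The bifurcation result}
We use the following form of \cite[Theorem 1.7]{CR}.

\begin{theorem}[Crandall--Rabinowitz]
Let $E$ be a real Banach space, and let $F$ be a $C^2$ map from a neighborhood of $(\sigma_*,0)$ in $\R\times E$ to $E$, with $F(\sigma,0)=0$. Suppose that $F_z(\sigma_*,0)$ has a one-dimensional kernel $\R\phi$, and that its range has codimension one and does not contain $F_{\sigma z}(\sigma_*,0)\phi$. Then there are continuous functions $\sigma(\tau)\in\R$ and $\psi(\tau)\in E$, defined for small $|\tau|$, such that $\sigma(0)=\sigma_*$, $\psi(0)=0$ and $F\big(\sigma(\tau),\tau\phi+\tau\psi(\tau)\big)=0$.
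\end{theorem}

By Lemma \ref{lin} the theorem applies with $\sigma_*=\sigma_j$. It gives a continuous curve of solutions of \eqref{I},
\[
\sigma=\sigma(\tau),\qquad v^\tau=1+\tau\big(\eta Y+\psi(\tau)\big),\qquad|\tau|\le\varepsilon .
\]
Take $\varepsilon$ so small that $0<\sigma(\tau)<1$, $\frac12\le v^\tau\le\frac32$, and $v^\tau(0,\cdot)$ is nonconstant for $\tau\ne0$. The last condition can be met because $Y$ is nonconstant. Put
\[
\nu(\tau)=\sigma(\tau)^{-1/2},\qquad\lambda(\tau)=m^2\big(1-\nu(\tau)^2\big)<0,
\]
and define
\begin{equation}\label{utau}
u^\tau(x)=u_{\lambda(\tau)}(x)\,v^\tau\big(\nu(\tau)\log|x|,\,x/|x|\big).
\end{equation}
This function is $G$-invariant and lies between $\frac12u_{\lambda(\tau)}$ and $\frac32u_{\lambda(\tau)}$. For $\tau\ne0$ it is nonconstant on the unit sphere. Also $u^0=u_{\lambda_j}$.

\subsection{Return to $\R^N$}
It remains to check that $u^\tau$ solves \eqref{P} and depends continuously on $\tau$ in $X$.

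The function $u^\tau$ is the image of $w^\tau=\eta^mv^\tau$ under \eqref{EF}. Let
\[
f^\tau=m(m+1)(w^\tau)^p=m(m+1)\eta^{m+2}(v^\tau)^p ,
\]
which is a continuous curve in $L^2(\Sigma)$. By the Lax--Milgram lemma, the linear equation
\[
-w_{ss}-\sigma(\tau)\Delta_\theta w+m^2w=f^\tau
\]
has a unique solution $w\in H^1(\Sigma)$, and it depends continuously on $\tau$. Its components are $P_kw=g_{b_k}*P_kf^\tau$. By \eqref{I}, these are also the components of $w^\tau$. Hence $w^\tau$ is a continuous curve of weak solutions of \eqref{cyl} in $H^1(\Sigma)$, and $u^\tau$ solves \eqref{P}. The dilation $(\nu,w)\mapsto w(\nu\,\cdot,\cdot)$ is continuous from $(0,\infty)\times H^1(\Sigma)$ to $H^1(\Sigma)$, so $\tau\mapsto u^\tau$ is continuous in $D^{1,2}(\R^N)$.

Now let $\nu_*=\min_\tau\nu(\tau)>1$ and $\rho=\min\{|x|,|x|^{-1}\}$. From $u_\lambda\le|x|^{-m}\rho^{m\nu_\lambda}$ and $(1+|x|)^2\le4|x|/\rho$ we get
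\[
(1+|x|)^{N-2}u^\tau(x)\le\tfrac32\,4^m\rho^{\,m(\nu_*-1)} .
\]
This completes the proof of ii). It also shows that $(1+|x|)^\gamma u^\tau(x)$ tends to $0$ as $x\to0$ and as $|x|\to\infty$, uniformly in $\tau$. By \eqref{utau}, this function is jointly continuous in $(\tau,x)$ for $x\ne0$. It therefore depends continuously on $\tau$ in the supremum norm, so the curve is continuous in $X$.

Finally, a dilation does not change the symmetry group of a function, and an orthogonal map conjugates it. So iii) follows from Lemma \ref{sym} ii), and Theorem \ref{main} is proved.\qed

\section{Appendix}

Part i) of the next lemma is well known (see \cite{SW}). We include its short proof.

\begin{lemma}\label{sym}
\leavevmode
\begin{itemize}
\item[i)] For $j$ and $G$ as in Theorem \ref{main}, the $G$-invariant spherical harmonics of degree $j$ form a one-dimensional space.
\item[ii)] If $1\le h<h'\le N/2$, a function invariant under $G_h$ and under a conjugate of $G_{h'}$ in $O(N)$ is radial.
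\end{itemize}
\end{lemma}

\begin{proof}
i) Let $d_j$ be the dimension of the space of $G$-invariant homogeneous polynomials of degree $j$. A homogeneous polynomial is uniquely the sum of a harmonic one and a multiple of $|x|^2$, and this splitting commutes with $O(N)$. So the dimension we want is $d_j-d_{j-2}$. For $G=O(N-1)$, write $x=(x',x_N)$; the invariant polynomials of degree $j$ have the basis $|x'|^{2i}x_N^{j-2i}$. For $G=G_h$ and $j$ even, write $x=(x',x'')\in\R^{N-h}\times\R^h$; they have the basis $|x'|^{2i}|x''|^{j-2i}$. In both cases $0\le i\le[j/2]$, so $d_j-d_{j-2}=1$.

ii) The conjugate group is $O(V^\perp)\times O(V)$ for a subspace $V$ of dimension $h'$. Since $h<h'\le N-h'$, the subspace $W=\R^{N-h}\times\{0\}$ meets both $V$ and $V^\perp$ nontrivially. Hence the conjugate group moves any point $x$ into $W$, and $G_h$ then moves it to $(|x|,0,\dots,0)$.
\end{proof}

\end{document}
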